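\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Large Spin Cooper Pairs Beyond the Ginzburg-Landau Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho and Yip showed that just below $T_c$, Cooper pairs of total spin $J=2$ are ``real'' for fermion spin $f\le5/2$ and ``axial'' for $f\ge7/2$. We study the full weak coupling BCS free energy, and find that the axial state is never the ground state. For every $f\ge7/2$ it is unstable below a unique temperature $T^*>0$. For $f=7/2$, $9/2$, and all large $f$, we prove that it is the absolute minimum precisely when $T^*\le T<T_c$, and that it then deforms continuously into a state with only a twofold axis. For $f=5/2$ we give the exact solution at all temperatures, both for $J=2$ and for $J=4$.
\end{abstract}
\maketitle

Fermions of spin $f$ can form s-wave Cooper pairs with any even total spin $J\le2f-1$. Ho and Yip \cite{HY} set up the theory of these pairs. They solved the case $J=2$ to fourth order in the gap by reducing it to Mermin's d-wave problem \cite{Mermin}. The result is a ``real'' state for $f\le5/2$ and the ``axial'' state $|2,2\rangle$ for $f\ge7/2$. This solution applies only near $T_c$, and it leaves the real states degenerate. The channels $J>2$ were left open.

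Later work has clarified two limits. For $f=3/2$, the gas has an SO(5) symmetry \cite{Wu}, and related models with spin-orbit coupling have been studied in detail \cite{BH,Venderbos}. For $f\to\infty$, one recovers orbital d-wave pairing, whose quartic energy is highly degenerate \cite{Mermin,FL}. Herbut, Boettcher, and Mandal \cite{HBM} found that its ground state has only a twofold axis. Their result suggested the instability studied below. It does not decide the matter at finite $f$, where the quartic term strictly favors the axial state. States that are stationary by symmetry have also been listed up to $J=4$ \cite{Yip,Venderbos}, but such a list does not identify the absolute minimum.

As in ref.~\cite{HY}, we consider a homogeneous gas in zero field, within weak coupling BCS theory, and keep a single channel $J$. Uniqueness is always meant up to spin rotations and a phase. Our results are as follows.

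\noindent{\bf (A)} For $J=2$ and every half-integer $f\ge7/2$, there is a unique $T^*\in(0,T_c)$ at which the axial state loses its stability against an admixture of $|2,0\rangle$. It is unstable at all $T<T^*$, including $T=0$. As $f\to\infty$,
\begin{equation}
\ln\frac{T_c}{T^*}\simeq\frac{1001\,\zeta(3)^2}{279\,\zeta(5)\,f(f+1)}\approx\frac{5.0}{f(f+1)} .\label{asym}
\end{equation}

\noindent{\bf (B)} For $f=7/2$, $f=9/2$, and all sufficiently large $f$, the axial state is the unique absolute minimum for $T^*\le T<T_c$. The transition at $T^*$ is continuous. Just below it, every minimum has the form $\alpha|2,2\rangle+\beta|2,0\rangle+\gamma|2,-2\rangle$ with $\alpha\beta\ne0$.

\noindent{\bf (C)} For $f=5/2$ the minimum is unique at every $T<T_c$. For $J=2$ it is the uniaxial state $|2,0\rangle$. For $J=4$ it is the tetrahedral state
\begin{equation}
\sqrt{\tfrac{7}{48}}\big(|4,4\rangle+|4,-4\rangle\big)-\sqrt{\tfrac5{24}}\,|4,0\rangle+\tfrac i2\big(|4,2\rangle+|4,-2\rangle\big).\label{tetra}
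\end{equation}

{\em Free energy:} Let $n=f+1/2$, $X=f(f+1)$, and $k_B=1$. The gap $\Delta$ is an antisymmetric $2n\times2n$ matrix, so the eigenvalues of $\Delta\Delta^\dagger$ are numbers $x_1,\dots,x_n$, each occurring twice. In units of the density of states, the BCS free energy is
\begin{equation}
\Omega=\sum_i\Big[x_i\ln\frac T{T_c}+h(x_i)\Big],\qquad h(x)=\int d\mu(t)\Big[\frac xt-\ln\Big(1+\frac xt\Big)\Big].
\end{equation}
Here $\int d\mu(t)\,g(t)=2T\sum_{\omega>0}\int d\xi\,g(\omega^2+\xi^2)$, with $\omega=\pi T,3\pi T,\dots$. The measure is supported on $t\ge(\pi T)^2$, and becomes $dt/2$ in the limit $T=0$.

The derivative $h'$ depends only on $x/T^2$. It is increasing and concave, and $xh'$ is convex. For small $x$, $h'=h_1x-h_2x^2+\dots$, with $h_1=7\zeta(3)/(8\pi^2T^2)$ and $h_2=93\zeta(5)/(128\pi^4T^4)$. We also use the standard form
\begin{equation}
\ln\frac T{T_c}+h'(x)=\frac12\ln\frac x{\Delta_0^2}+2\int_0^\infty\frac{d\xi}{\epsilon\,(e^{\epsilon/T}+1)},\qquad \epsilon=\sqrt{\xi^2+x},\label{thermal}
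\end{equation}
where $\Delta_0\approx1.76\,T_c$. The last term is positive, decreasing in $x$, and less than $2K_0(\sqrt x/T)$.

It is convenient to work with the polynomial
\[D(t)=\prod_i(t+x_i)=t^n+e_1t^{n-1}+\dots+e_n .\]
The coefficient $e_k$ is the sum of the absolute squares of the $2k\times2k$ sub-Pfaffians of $\Delta$. Two states with the same norm $e_1$ satisfy
\begin{equation}
\Omega-\Omega'=-\int d\mu\,\ln\frac D{D'}\ \ge\ -\int d\mu\,\frac{D-D'}{D'} .\label{compare}
\end{equation}
The temperature dependence is controlled by a sign change argument of the kind used in the theory of total positivity \cite{Karlin}.

{\bf Lemma 1.} {\em Let $0<x_1<x_2<\dots$ be finitely many numbers. Suppose that the sequence $c_i$ has at most two sign changes, with $\sum c_i=0$ and $\sum c_ix_i>0$. Define}
\[Q(T)=\sum_ic_ih'(x_i)=-\int d\mu\sum_i\frac{c_i}{t+x_i},\qquad Q(0)=\frac12\sum_ic_i\ln x_i .\]
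{\em Then $Q>0$ at large $T$, and $Q(T)\ge0$ implies $Q(T')>0$ for all $T'>T$.}

The first claim follows from the expansion of $h'$. For the second, Poisson summation and Jacobi's product give $\int d\mu\,e^{-st}=\theta(sT^2)/2s$, where
\[\theta(y)=\sum_{k=-\infty}^\infty(-1)^ke^{-k^2/4y}=\prod_{k\ge1}\tanh\frac k{8y}.\]
Hence $Q=-\int_0^\infty g(s)\theta(sT^2)\,ds/2s$, with $g(s)=\sum c_ie^{-sx_i}$. By Descartes' rule for exponential sums, $g$ has at most two real zeros. Since $g(0)=0$ and $g'(0)<0$, either $g<0$ for all $s>0$, in which case $Q>0$, or $g$ turns positive at a single point $s_0$.

The quantity $-d\ln\theta/d\ln y=\sum_k(k/4y)/\sinh(k/4y)$ increases with $y$. The ratio $\theta(sT'^2)/\theta(sT^2)$ therefore decreases strictly with $s$, and $Q(T')>Q(T)\,\theta(s_0T'^2)/\theta(s_0T^2)$. This proves the lemma.

{\em General structure of the $J=2$ free energy:} Following ref.~\cite{HY}, we write $\Delta\propto A_{ij}F_iF_j\eta$, where $\eta$ is the singlet matrix. The matrix $A$ is symmetric and traceless, and we normalize it by ${\rm Tr}AA^*=1$. Every polynomial rotational invariant of $A$ and $A^*$ is a polynomial in ${\rm Tr}AA^*$,
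\[P={\rm Tr}A^2,\quad C={\rm Tr}A^3,\quad S={\rm Tr}A^2A^*,\quad W={\rm Tr}A^2A^{*2},\]
and their conjugates \cite{SR,BH}. We set $p=|P|^2$ and $U=W-|S|^2$. The real states have $p=1$. The axial state is the only one with $W=0$. Appendix A proves the following bounds.

{\bf Lemma 2.} {\em (a) $p/2\le W\le1/3+p/6$. (b) $U\ge p/3$, $U\ge W^2$, $|C|^2\le W-p/3$, and $|C|^2\le3U$. (c) If $R(A)$ is smooth and invariant under rotations and phase changes, there is a number $q$ such that $|R-R_{\rm ax}-qW|\le{\rm const}\,\|R\|_{C^4}\,U$, with an absolute constant.}

Counting degrees and phases shows that $e_2$ is a linear combination of $1,p,W$. The coefficient $e_3$ may also contain $|S|^2$ and $|C|^2$. The coefficient $e_4$ may in addition contain $p^2$, $pW$, $W^2$, ${\rm Re}\,PS^{*2}$, and ${\rm Re}\,PSC^*$. The Pfaffian is holomorphic in $A$, so for $n=2,3,4,5$ it is a multiple of $P$, $C$, $P^2$, $PC$.

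To find the coefficients we use the states $\sqrt a\,|2,2\rangle+\sqrt b\,|2,M\rangle$ with $a+b=1$. Their invariants are
\[
\begin{array}{c|cccc}
M&P&W&S&C\\ \hline
0&b&\frac23b-\frac16b^2&\sqrt{2b/3}\,(b/2-a)&\sqrt{b^3/6}\\
-1&0&b-\frac34b^2&0&\frac32\sqrt a\,b\\
-2&2\sqrt{ab}&2ab&0&0
\end{array}
\]
Join the spin projections $m>m'$ by an edge of weight $|\Delta_{mm'}|^2$. For these states the graph is a union of paths. Thus $e_k$ is the sum, over all sets of $k$ disjoint edges, of the product of their weights.

The state $|2,M\rangle$ has the edges $m+m'=M$. Their weights are squared Clebsch-Gordan coefficients, listed here in order of decreasing $m$ and in convenient units. Negative $M$ follows by reflection.
\[
\begin{array}{c|c|ccc}
f&e_1&M=2&M=1&M=0\\ \hline
5/2&14&5,9&10,4&(25,1,16)/3\\
7/2&42&7,15,20&21,16,5&(49,1,9,25)/2\\
9/2&66&6,14,21,25&24,24,14,4&36,1,16,9,4
\end{array}
\]
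The three families determine every coefficient. For $f=5/2$,
\begin{equation}
e_2=45+14p-20W,\qquad e_3=\tfrac{800}9|C|^2 .\label{e52}
\end{equation}
For $f=7/2$,
\begin{align}
e_2&=545-96W-\tfrac72p,\qquad e_4=\tfrac{11025}{16}p^2,\nonumber\\
e_3&=2100-1680W-\tfrac{315}2p+3360|S|^2-288|C|^2 .\label{e72}
\end{align}
For $f=9/2$,
\begin{align}
e_2&=1529-132W-110p,\qquad e_5=124416\,p|C|^2,\nonumber\\
e_3&=14364-5232W-3036p+12768|S|^2-1152|C|^2,\nonumber\\
e_4&=44100-50400W+12096W^2+201600|S|^2-28800|C|^2-9576p\nonumber\\
&\quad+7524p^2-4896pW-112896\,{\rm Re}\,PS^{*2}+16128\,{\rm Re}\,PSC^* .\label{e92}
\end{align}
For example, the ten coefficients of the last expression are fixed by its values for $M=0,-1,-2$, which are respectively
\begin{gather*}
44100a^4+277200a^3b+92736a^2b^2+42336ab^3+30096b^4,\\
(21a+24b)(2100a^3+3600a^2b+576ab^2+1344b^3),\\
(150a^2+84ab+294b^2)(150b^2+84ab+294a^2).
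\end{gather*}

{\em Instability of the axial state:} For general $f$, the nonzero eigenvalues of the axial state are proportional to
\[x_\nu=(f^2-\nu^2)\big((f+1)^2-\nu^2\big),\qquad \nu=\tfrac12,\tfrac32,\dots,f-1 .\]
In the same units, $|2,0\rangle$ gives the edge $(m,-m)$ the weight $w_m=\frac23(3m^2-X)^2$. This edge links the axial edges of weights $x_{m-1}$ and $x_{m+1}$, where $x_{-\nu}=x_\nu$ and $x_f=x_{f+1}=0$. To first order in the admixture $b$ of $|2,0\rangle$,
\begin{equation}
\frac1b\ln\frac D{D_{\rm ax}}=\sum_{m>0}\frac{w_m\,t}{(t+x_{m-1})(t+x_{m+1})}-\sum_\nu\frac{x_\nu}{t+x_\nu}=\sum_\nu\frac{c_\nu}{t+x_\nu}.\label{first}
\end{equation}
The free energy therefore changes by $bQ$. The partial fraction coefficients are
\[c_\nu=x_\nu\,[\phi(\nu-1)-\phi(\nu+1)-1],\qquad \phi(m)=\frac{w_m}{x_{m+1}-x_{m-1}}=\frac{(3m^2-X)^2}{12m(m^2-r^2)},\]
where $r=\sqrt{X-1/2}>f$. Decomposing $\phi$ in turn, we find
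\begin{equation}
\frac{c_\nu}{x_\nu}=-\frac52-\frac{X^2}{6r^2(\nu^2-1)}+\frac{(3r^2-X)^2}{12r^2}\Big[\frac1{(r-\nu)^2-1}+\frac1{(r+\nu)^2-1}\Big].\label{cnu}
\end{equation}
This increases with $\nu$ for $3/2\le\nu\le f-1$, since the bracket is even and convex. Including $\nu=1/2$, the $c_\nu$ change sign at most twice.

Expanding eq.~(\ref{first}) at large $t$ expresses the moments of $c_\nu$ as sums of polynomials. With $y=4X$, they give $\sum c_\nu=0$ and
\begin{equation}
\frac{\sum c_\nu x_\nu}{\sum x_\nu}=\frac8{21}(y-15),\qquad
\frac{\sum c_\nu x_\nu^2}{\sum c_\nu x_\nu}=\frac{y^3-15y^2+220y-168}{286}.\label{moments}
\end{equation}
Lemma 1 thus applies, and it remains to show that $Q(0)<0$. For $f=7/2$, we have $c=\frac4{13}(49,-169,120)$ at $x=(7,15,20)$, and
\[49\ln7-169\ln15+120\ln20=-2.82\ldots<0 .\]

For $f\ge9/2$, let $\Gamma(x)=\sum_{x_\nu>x}c_\nu$. This function vanishes outside $(0,X^2)$ and changes sign at most once. Since $y\ge99$, eq.~(\ref{moments}) gives
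\[\int\Gamma\,dx=\sum c_\nu x_\nu>0,\qquad\int(2X^2-x)\Gamma\,dx=2X^2\sum c_\nu x_\nu-\frac12\sum c_\nu x_\nu^2<0 .\]
Hence $\Gamma$ is negative below some $x_c$ and positive above it. The function $x(2X^2-x)$ increases on $(0,X^2)$, so
\[2Q(0)=\int\frac{\Gamma\,dx}x\le\frac1{x_c(2X^2-x_c)}\int(2X^2-x)\Gamma\,dx<0 .\]

In equilibrium the axial eigenvalues are $\lambda x_\nu$, with $\lambda$ fixed by the gap equation. The temperature $T^*$ solves the pair of equations
\begin{equation}
\ln\frac{T_c}T=\frac{\sum x_\nu h'(\lambda x_\nu)}{\sum x_\nu},\qquad\sum c_\nu h'(\lambda x_\nu)=0 .\label{Tstar}
\end{equation}
By the first equation, $\lambda/T^2$ falls monotonically from $\infty$ to $0$ as $T$ rises to $T_c$. By Lemma 1, the second then has exactly one solution, with $Q<0$ below it and $Q>0$ above it.

For large $f$ we expand $h'$. The higher terms are controlled by $|\sum c_\nu x_\nu^k|\le(k+2)X^{2k}\sum x_\nu$, which follows from eq.~(\ref{first}). Equation (\ref{moments}) then gives $\lambda\simeq286h_1/(64h_2X^3)$ at $T^*$. The gap equation gives $\ln(T_c/T^*)\simeq\frac{16}{21}h_1\lambda X^2$, which is eq.~(\ref{asym}). This proves Statement {\bf (A)}.

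{\em Absolute stability above $T^*$:} Consider first $f=7/2$ and $9/2$. Let $x_i$ now denote the nonzero axial eigenvalues in the table, and write $E(u)=\prod(u+x_i)$, so that $D_{\rm ax}=uE$. Define
\[
\begin{array}{c|ccccc}
f&kE&\rho E&u_0&\kappa&\Lambda\\ \hline
7/2&1680-96u&2240&2&4/5&1.53\\
9/2&151200+7536u-132u^2&12768u&8&4/3&1.50
\end{array}
\]
Here $k(u)=\frac32\sum c_i/(u+x_i)$, so that $-\int d\mu\,k=\frac32Q$. Appendix B shows that for $u\ge u_0$ the function $\rho$ decreases, and that for every $A$
\begin{gather}
D(u)/D_{\rm ax}(u)\le1+Wk(u)-U\rho(u),\label{key}\\
-(uk)'\le\kappa\rho,\qquad 2\sum_i\frac{x_i^2}{(u+x_i)^2}>\Lambda^2\kappa^2\rho .\label{aux}
\end{gather}

Fix $T\ge T^*$, and choose the unit of energy so that the equilibrium axial state has $\lambda=1$. Suppose that an absolute minimum has shape $A$, and $\lambda$ times the norm $e_1$ of this axial state. Its gap equation and the convexity of $xh'$ give $\ln(T_c/T)\ge h'(\lambda e_1/n)$. The axial gap equation and the concavity of $h'$ give $\ln(T_c/T)\le h'(\sum x_i^2/e_1)$. Therefore
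\[\lambda\le n\sum x_i^2/e_1^2<\Lambda .\]

Next we check that only values $u=t/\lambda>u_0$ occur. For $f=9/2$ the coefficients are $c=(\frac{148}5,-\frac{236}{11},-\frac{518}5,\frac{1050}{11})$. For both spins, only the first and last $c_i$ are positive. Equation (\ref{thermal}) then gives
\[Q(T)\le Q(0)+2c_1K_0(\sqrt{x_1}/T),\qquad K_0(z)\le\sqrt{\pi/2z}\;e^{-z}.\]
We have $Q(0)/c_1<-0.028$ for $f=7/2$, and $Q(0)/c_1<-0.198$ for $f=9/2$. So $Q$ is negative at $\sqrt{x_1}/T=4$ and $2.2$, respectively. By Lemma 1, $T\ge T^*$ implies $(\pi T)^2>4.3$ and $12.2$, respectively. Thus $u>u_0$ on the support of $\mu$.

Suppose that $\lambda\le1$. Equations (\ref{compare}) and (\ref{key}) give
\begin{equation}
\Omega(\lambda,A)-\Omega(\lambda,{\rm ax})\ge\int d\mu\,[-Wk(u)+U\rho(u)].\label{fixed}
\end{equation}
Lowering $\lambda$ is equivalent to raising $T$, so the first term is nonnegative by Lemma 1. The second is positive unless $A$ is axial. The axial energy is strictly convex in $\lambda$, which then forces $\lambda=1$.

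Suppose instead that $\lambda>1$. The axial gap equation gives
\[\Omega(\lambda,{\rm ax})-\Omega(1,{\rm ax})=\int d\mu\sum_i[z_i-\ln(1+z_i)],\qquad z_i=\frac{(\lambda-1)x_i}{t+x_i}.\]
Each term is at least $z_i^2/[2(1+z_i)]\ge(\lambda-1)^2x_i^2/[2\lambda^2(u+x_i)^2]$. Integrating the first inequality of eq.~(\ref{aux}) from $u$ to $t$ gives
\[k(u)\le\lambda k(t)+\kappa(\lambda-1)\rho(u).\]
Also $U-\kappa(\lambda-1)W\ge-\kappa^2(\lambda-1)^2/4$, because $U\ge W^2$. Inserting these bounds in eq.~(\ref{fixed}), which still holds, we obtain
\[\Omega(\lambda,A)-\Omega(1,{\rm ax})\ge\frac32\lambda WQ+\frac{(\lambda-1)^2}4\int d\mu\Big[\frac2{\lambda^2}\sum_i\frac{x_i^2}{(u+x_i)^2}-\kappa^2\rho(u)\Big]>0 .\]
This is a contradiction. The axial state is therefore the unique absolute minimum.

We now turn to large $f$. Let $\ell=\ln(T_c/T)$, and let $I_j(A)$ be the mean $j$th power of the eigenvalues of $\Delta\Delta^\dagger$ when their mean is one. These normalized eigenvalues are bounded uniformly in $f$. Minimizing over the amplitude at small $\ell$ gives
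\[\Omega=-\frac{n\ell^2}{2h_1G(A)},\qquad G=I_2-\frac{2h_2}{3h_1^2}\,\ell\,\frac{I_3}{I_2}+O(\ell^2).\]
By the implicit function theorem, the remainder is $O(\ell^2)$ in $C^4$, uniformly in $f$. As before,
\[I_2={\rm const}+a_pp+a_WW,\qquad I_3={\rm const}+a_p'p+a_W'W+a_S|S|^2+a_C|C|^2 .\]

As $f\to\infty$, these coefficients converge to those of the orbital gap $\hat k\cdot A\cdot\hat k$. For symmetric traceless $B$, the angular average of $(\hat k\cdot B\cdot\hat k)^4$ is a positive multiple of $({\rm Tr}B^2)^2$. That of the sixth power is a positive combination of $({\rm Tr}B^2)^3$ and $({\rm Tr}B^3)^2$. Putting $B=sA+s'A^*$, we read off the limits $a_p>0$, $a_W=0$, and $a_S=9a_C>0$.

Now substitute $|S|^2=W-U$ in $G$. By Lemma 2(b), $a_SU-a_C|C|^2\ge(a_S-3a_C)U$. The terms of size $\ell p$ are dominated by $a_pp$. The remaining nonlinear terms are $O(\ell a_W+\ell^2)$ in $C^4$, and Lemma 2(c) applies to them. Hence, for large $f$ and small $\ell$,
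\begin{equation}
G-G_{\rm ax}\ge qW+c\,\ell\,U,\qquad c>0 .\label{large}
\end{equation}
On the family $M=0$, the quantities $p$, $U$, and $|C|^2$ are $O(b^2)$, so $q$ has the sign of $Q$. By eq.~(\ref{asym}), $\ell$ is small on the whole interval $T^*\le T<T_c$. The axial state is thus the unique minimum there.

In all these cases, uniqueness at $T^*$ and compactness imply that the minima tend to the axial state as $T$ rises to $T^*$. We may choose axes in which they have no $|2,1\rangle$ component (Appendix A). The free energy is even in the amplitude $\delta$ of $|2,-1\rangle$. Since $U\ge|\alpha\delta|^2$, eqs.~(\ref{fixed}) and (\ref{large}) show that its Hessian in $\delta$ is positive at $T^*$. Nearby minima therefore have $\delta=0$.

If $\beta$ vanished as well, we would have $S=0$ and $U=W$. The same inequalities, which remain valid slightly below $T^*$, would then force the axial state, contrary to {\bf (A)}. This completes the proof of Statement {\bf (B)}.

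{\em Exact solution for $f\le5/2$:} For $f=3/2$ we have $e_2\propto p$, so the real states are the minima at all temperatures.

For $f=5/2$ and $J=2$, the uniaxial state has $x=(1,16,25)/3$, $e_2=49$, and $e_3=400/27$. For a general state put $d=49-e_2$. Equation (\ref{e52}) and Lemma 2 give
\[d\ge4(1-p),\qquad e_3-\tfrac{400}{27}\le\tfrac{800}9\big(W-\tfrac p3-\tfrac16\big)\le\tfrac{25}{18}\,d .\]
The last step is equivalent to $W\le1/3+p/6$. By eq.~(\ref{compare}),
\[\Omega-\Omega_{\rm uni}\ge d\int d\mu\,\frac{t-25/18}{D_{\rm uni}(t)}=d\,Q,\qquad c=\frac{(93,-968,875)}{2160}.\]
Here $Q(0)=(875\ln25-968\ln16)/4320>0$. By Lemma 1, $Q>0$ at every temperature and amplitude. A minimum must therefore have $d=0$, and so be real. Among real states, $|C|^2$ and hence $e_3$ are largest only for the uniaxial one.

For $J=4$, let $\psi$ be the normalized pair state, and choose units with $e_1=21$. Let $N_L$ be the squared norm of the spin-$L$ part of $\psi\otimes\psi$, and $R_K$ that of the rank-$K$ multipole of $|\psi\rangle\langle\psi|$.

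Every quartic invariant is a combination of $N_0,N_2,\dots,N_8$. On $|4,M\rangle$, $N_L$ vanishes for $L<2M$ but not for $L=2M$. A quartic invariant is therefore fixed by its values on five states. After rescaling each $N_L$ and $R_K$ by a positive constant, the Clebsch-Gordan coefficients give
\[
\begin{array}{c|cccccc}
M&N_0&N_4&R_1&R_2&R_5&e_2\\ \hline
0&1&18&0&400&0&441/4\\
1&0&20&1&289&81&90\\
2&0&35&4&64&16&405/4\\
3&0&0&9&49&121&0\\
4&0&0&16&784&16&0
\end{array}
\]
The table proves the identities
\begin{align}
e_2&=144-\tfrac9{16}(15R_1+R_5+60N_0),\label{id1}\\
N_4&=\tfrac{1280}{27}-\tfrac{65}{36}R_1-\tfrac1{54}R_2-\tfrac14R_5-22N_0 .\label{id2}
\end{align}

The Pfaffian is a multiple of the only cubic invariant, $\psi\cdot(\psi\otimes\psi)_4$. The Schwarz inequality then gives $e_3\le\frac{27}4N_4$. Equality holds when $(\psi\otimes\psi)_4$ is parallel to the time reverse of $\psi$. The constant is fixed by $|4,0\rangle$, for which equality holds and $e_3=243/2$. Thus every state obeys
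\[e_2\le144,\qquad e_3\le320 .\]

The state (\ref{tetra}) carries a character $\chi\ne1$, with $\chi^3=1$, of the tetrahedral group. This group has no invariant in spins $1,2,5$, so $R_1=R_2=R_5=0$. Also $N_0=0$, because $\chi^2\ne1$. The character $\chi^2=\chi^*$ occurs once in spin 4, so the Schwarz inequality is an equality.

The tetrahedral state therefore attains both bounds, with $x=(5,8,8)$. It maximizes $D(t)$ for every $t>0$, and by eq.~(\ref{compare}) it minimizes $\Omega$ at every temperature. Appendix C shows that it is unique. This proves Statement {\bf (C)}.

{\em Observability:} The long lived alkali fermions listed in ref.~\cite{HY} have $f=3/2$, $5/2$, $7/2$, or $9/2$, so all their spins are covered by the exact results above. Equation (\ref{Tstar}) gives $T^*\approx0.37\,T_c$ for $f=7/2$ and $T^*\approx0.71\,T_c$ for $f=9/2$. These approximate values are not used in the proofs.

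The second transition thus occurs at a sizable fraction of $T_c$. Below it, $\Delta\Delta^\dagger$ acquires elements that connect $m$ with $m\pm2$, so the superfluid becomes anisotropic in the plane normal to the pair spin. All these predictions presuppose that the channel in question dominates. The conditions on the scattering lengths discussed in ref.~\cite{HY} still apply.

{\em Final remarks:} The change of state between $f=5/2$ and $7/2$ found by Ho and Yip survives at all temperatures in the sense that $f=5/2$ stays real. On the other side, however, the axial state is only a high temperature phase, and its range shrinks as $1/f^2$.

Three questions remain open here. For $f\ge11/2$ below the unspecified threshold in {\bf (B)}, the instability is proved, but a first order transition above $T^*$ is not excluded. For $f\ge7/2$, we have identified the symmetry of the new phase only near $T^*$, and only in the cases covered by {\bf (B)}. The channels $J\ge4$ with $f\ge7/2$ are not treated.

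{\em Appendix A: Proof of Lemma 2:} Write $\|B\|^2={\rm Tr}BB^\dagger$, $H=A^2-P/3$, and $K=\frac12(AA^*+A^*A)-\frac13$. The Cayley-Hamilton theorem gives $A^3=PA/2+C/3$, and ${\rm Tr}B^4=\frac12({\rm Tr}B^2)^2$ for traceless $B$. It follows that ${\rm Tr}(AA^*)^2=1+p/2-2W$, and that
\begin{gather*}
\|H\|^2=W-\frac p3,\qquad\|K\|^2=\frac16+\frac p4-\frac W2,\qquad{\rm Tr}HK=\frac P6,\\
{\rm Tr}A^*H=S,\qquad{\rm Tr}A^*K=S^*,\qquad{\rm Tr}AH=C .
\end{gather*}

(a) We have $p/2=|{\rm Tr}A^4|\le W$ and $\|[A,A^*]\|^2=2+p-6W\ge0$. In particular, $W\le1/2$.

(b) The Schwarz inequality gives $|S|^2,|C|^2\le\|H\|^2$, and hence $U\ge p/3$. Choose the phase of $A$ so that $S\ge0$, and apply the same inequality to $A$ and $H+WK$:
\[(1+W)^2|S|^2\le W-\frac p3+\frac{W\sqrt p}3+W^2\Big(\frac16+\frac p4-\frac W2\Big).\]
The terms containing $p$ add up to at most $W^2/(12-9W^2)\le W^2/9$. For $W\le1/2$, the right side is then at most $W+\frac5{18}W^2-\frac12W^3\le(W-W^2)(1+W)^2$. This gives $U\ge W^2$.

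The Gram matrix of $A$ and $A^*$ has largest eigenvalue $1+\sqrt p$. Therefore $|S|^2+|C|^2\le(1+\sqrt p)W$, and $|C|^2\le U+(p+W^2)/2\le3U$.

(c) Rotate the state so as to maximize the modulus of its $|2,2\rangle$ component. Its components become $(\alpha,0,\beta,\delta,\gamma)$, and we take $\alpha>0$. The average of this squared modulus over rotations is $1/5$, so $\alpha^2\ge1/5$.

Direct multiplication gives $P=\beta^2+2\alpha\gamma$, $|H_2|^2=\frac23|\alpha\beta|^2$, and $|H_1|=|\alpha\delta|$. Since $A$ has no $M=1$ component, $U\ge\|H\|^2-|S|^2\ge|\alpha\delta|^2$. Together with (b), this yields
\[|\beta|^4+|\delta|^2+|\gamma|^2\le{\rm const}\cdot U .\]
The function $R$ is unchanged when $(\beta,\delta,\gamma)$ are multiplied by $(e^{2i\varphi},e^{3i\varphi},e^{4i\varphi})$. Through third order, its Taylor series therefore contains only a constant, $|\beta|^2$, $|\delta|^2$, $|\gamma|^2$, and $\beta^2\gamma^*$ with its conjugate. Thus $R-R_{\rm ax}$ is a multiple of $|\beta|^2$ up to $O(\|R\|_{C^4}U)$. Since $W=\frac23|\beta|^2+O(U)$, the claim follows.

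{\em Appendix B: Proof of eqs.~(\ref{key}) and (\ref{aux}):} Let $\sigma(u)=\sum_iu/(u+x_i)$ and $v=kE$. Then $-(uk)'E=\sigma v-(uv)'$.

For $f=7/2$, eq.~(\ref{e72}) gives
\[D-D_{\rm ax}-Wuv\le-\big(3360U+\tfrac{315}2p\big)u+690p^2 .\]
Since $1120U\ge373p$, the right side is at most $-2240Uu$ for $u\ge2$. This is eq.~(\ref{key}). Next,
\[-(uk)'E=96\big[\tfrac{35}2+(u-\tfrac{35}2)(2-\sigma)\big].\]
For $u\le35/2$ we have $\sigma<2$. For larger $u$ we use Jensen's inequality, $\sigma\ge3u/(u+14)$. In both cases the bracket is less than $18.5$, and $96\times18.5<2240\kappa$. Finally,
\[2E\sum_i\frac{x_i^2}{(u+x_i)^2}\ge1348\,\frac{(u+7)(u+15)}{u+20}>7000>2240\Lambda^2\kappa^2 .\]

For $f=9/2$ we use $|S|^2\le W$ and $U\ge W^2$ in eq.~(\ref{e92}), together with
\[112896\sqrt p\,W\le189504W^2+16815p,\qquad16128\sqrt p\,|SC|\le28800|C|^2+2258pW .\]
These give $e_4\le44100+151200W+15000p$. Also $e_5\le41472p$, because $|C|^2\le1/3$. Hence
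\[D-D_{\rm ax}-Wuv\le-12768Uu^2-p\,(110u^3+3036u^2-15000u-41472).\]
The last bracket is positive for $u\ge8$, which proves eq.~(\ref{key}). In this range $\sigma>1$, so $\rho$ decreases.

Where $v\ge0$, we use $\sigma\le4u/(u+12)$. This is Jensen's inequality in the variables $1/x_i$, whose mean is less than $1/12$. It gives
\[(u+12)\big[-(uk)'E-17000u\big]\le-132u^3+2824u^2+68736u-1814400 .\]
The cubic is negative for $u>0$, its maximum near $u=22$ being below $-3\times10^5$. Where $v<0$, we have $u>72$ and $\sigma>3$, so $-(uk)'E\le302400+7536u<17000u$. In both cases $-(uk)'\le\kappa\rho$.

Finally, $E/(u+x_i)^2\ge E/(u+25)^2\ge u(u+16)$. For $u\ge8$, therefore,
\[2E\sum_i\frac{x_i^2}{(u+x_i)^2}\ge62304\,u>12768\Lambda^2\kappa^2u .\]

{\em Appendix C: Uniqueness of the tetrahedral state:} Any minimum has $e_2=144$ and $e_3=320$. By eq.~(\ref{id2}), it has $R_1=R_2=R_5=N_0=0$. Thus $\Delta\Delta^\dagger=8-3\Pi$, where $\Pi$ is a projector of rank two. By Schur's lemma, the multipoles of $\Delta\Delta^\dagger$ are multiples of those of $|\psi\rangle\langle\psi|$. So $\Pi$ contains only the ranks $0$, $3$, and $4$.

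Let $\tilde\Pi$ be the time reverse of $\Pi$. The table shows that $1,N_0,R_1,R_2,R_5$ form a basis of the quartic invariants. Hence ${\rm Tr}\,\Pi\tilde\Pi$ has the same value as in the state (\ref{tetra}). In that state, $\Pi$ projects onto one of the three inequivalent tetrahedral doublets in spin $5/2$. The antisymmetric square of this doublet is spanned by $\Pi\Delta$, and carries the complex character $\chi$. So $\tilde\Pi$ belongs to a different doublet, and $\Pi\tilde\Pi=0$.

It follows that $O=\Pi-\tilde\Pi$ is a Hermitian octupole whose square $\Pi+\tilde\Pi$ has no quadrupole part. Represent $O$ by a real symmetric traceless tensor $O_{ijk}$. The quadrupole of $O^2$ is a fixed multiple of the traceless part of $O_{ikl}O_{jkl}$. This multiple is nonzero, as one checks with $O={\rm diag}(5,-7,-4,4,7,-5)$. Therefore $O_{ikl}O_{jkl}\propto\delta_{ij}$.

Choose $\hat z$ to maximize $O_{zzz}$, so that $O_{zzx}=O_{zzy}=0$. Rotate about $\hat z$ so that $O_{xyz}=0$. The diagonal elements of the isotropy condition then give
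\[O_{xxz}=O_{yyz}=-\tfrac12O_{zzz},\qquad O_{xxx}^2+O_{yyy}^2=\tfrac12O_{zzz}^2 .\]
A further rotation about $\hat z$ makes $O_{yyy}=0$ and $O_{xxx}>0$. Since ${\rm Tr}\,O^2=4$, this fixes $O$, and with it $\Pi=(O+O^2)/2$.

Finally, $\Delta$ maximizes $e_2$ at fixed norm, so the spin-4 part of $\Delta\Delta^\dagger\Delta=8\Delta-3\Pi\Delta$ is parallel to $\Delta$. The spin-4 part of $\Pi\Delta$ is then a multiple of $\Delta$, and it is nonzero because ${\rm Tr}\,\Delta^\dagger\Pi\Delta=10$. But $\Pi\Delta$ is antisymmetric and has the same two-dimensional range as $\Pi$. It is therefore determined by $\Pi$ up to a factor, and so is $\Delta$.

\begin{thebibliography}{99}
\bibitem{HY} T.-L. Ho and S. Yip, Phys. Rev. Lett. {\bf 82}, 247 (1999); cond-mat/9808246.
\bibitem{Mermin} N. D. Mermin, Phys. Rev. A {\bf 9}, 868 (1974).
\bibitem{Wu} C. Wu, J.-P. Hu, and S.-C. Zhang, Phys. Rev. Lett. {\bf 91}, 186402 (2003).
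\bibitem{BH} I. Boettcher and I. F. Herbut, Phys. Rev. Lett. {\bf 120}, 057002 (2018). The use of trace invariants to go beyond fourth order for a complex tensor gap appears there.
\bibitem{Venderbos} J. W. F. Venderbos, L. Savary, J. Ruhman, P. A. Lee, and L. Fu, Phys. Rev. X {\bf 8}, 011029 (2018); arXiv:1709.04487.
\bibitem{FL} R. L. Frank and M. Lemm, {\em Multi-component Ginzburg-Landau theory: microscopic derivation and examples}, arXiv:1504.07306.
\bibitem{HBM} I. F. Herbut, I. Boettcher, and S. Mandal, {\em Ground state of the three-dimensional BCS d-wave superconductor}, arXiv:1907.05015.
\bibitem{Yip} S.-K. Yip, {\em Symmetry and inert states of spin Bose condensates}, cond-mat/0611171. The state (\ref{tetra}) is a known inert state. What is shown here is that it is the absolute minimum.
\bibitem{Karlin} S. Karlin, {\em Total Positivity} (Stanford University Press, 1968).
\bibitem{SR} A. J. M. Spencer and R. S. Rivlin, Arch. Rational Mech. Anal. {\bf 2}, 309 (1958).
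\end{thebibliography}
\end{document}
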